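\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hol}{\mathcal H}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{A short proof of blow-up profile estimates\\ in quasilinear Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
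\noindent
Let $(u,v)$ be a nonnegative radial solution of
\begin{align}\tag{$\star$}
  \begin{cases}
    u_t = \nabla\cdot(D(u,v)\nabla u - S(u,v)\nabla v),\\
    v_t = \Delta v - v + u
  \end{cases}
\end{align}
in a ball $\Omega\subset\R^n$, $n\ge2$, where $D \simeq u^{m-1}$ and $|S|\lesssim u^q$ for large $u$,
$\inf D>0$ and $-\frac1n<m-q\le\frac{n-2}n$.
For $m>\frac{n-2}{n}$, Fuest proved that at a finite blow-up time
$u$ converges in $C^2_{\mathrm{loc}}(\ombar\setminus\{0\})$ to a profile $U$ with
\begin{align*}
  U(x)\le C_\alpha|x|^{-\alpha}\qquad\text{whenever}\quad \alpha>\frac{n(n-1)}{(m-q)n+1}.
\end{align*}
We give a short proof of this theorem and of the estimate for scalar parabolic inequalities on which it rests.
The weighted Moser iteration is replaced by one $L^2$ estimate for a truncation
adapted to the maximum of $|x|^\alpha u$,
and neither approximate problems nor a uniqueness theorem are needed.
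The argument does not use the restriction on $m$.
A small variation lowers the threshold for $\alpha$ to $\frac{2(n-1)}{m-q+1}$.\\[2pt]
\textbf{Key words:} blow-up profile; nonlinear diffusion; chemotaxis; level sets\\
\textbf{AMS Classification (2020):} 35B44 (primary); 35B45, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Cells which move towards a substance they secrete may aggregate so strongly
that their density becomes unbounded in finite time.
A standard model for this process, going back to Keller and Segel \cite{KS}, is
\begin{align}\label{ks}\tag{KS}
  \begin{cases}
    u_t = \nabla\cdot(D(u,v)\nabla u - S(u,v)\nabla v) & \text{in } \Omega\times(0,T),\\
    v_t = \Delta v - v + u & \text{in } \Omega\times(0,T),\\
    (D(u,v)\nabla u - S(u,v)\nabla v)\cdot\nu = \partial_\nu v = 0 & \text{on } \partial\Omega\times(0,T),\\
    u(\cdot,0)=u_0,\ v(\cdot,0)=v_0 & \text{in } \Omega,
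  \end{cases}
\end{align}
typically with $D=(u+1)^{m-1}$ and $S=u(u+1)^{q-1}$.
In a ball $\Omega\subset\R^n$, solutions stay bounded if $m-q>\frac{n-2}n$ \cite{TW},
whereas finite-time blow-up occurs for a wide range of parameters below this threshold \cite{CF,CS,W13}.

One would like to know what a radial solution looks like at its blow-up time.
For a parabolic--elliptic simplification with $n\ge3$,
Souplet and Winkler \cite{SW} found profiles of order $|x|^{-2}$.
For \eqref{ks} with $m=q=1$, Winkler \cite{W20} used semigroup estimates to obtain a profile
bounded by $C|x|^{-\alpha}$ for each $\alpha>n(n-1)$.
Fuest \cite{F} extended this to nonlinear $D$ and $S$
by means of a pointwise estimate for scalar parabolic inequalities.

These estimates have since been extended to solutions with additional $L^p$ bounds \cite{F2}
and have become a tool for proving blow-up \cite{BFL,CF,Ta}.
Their proof in \cite{F} is a Moser iteration with singular weights, spread over ten lemmas,
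and we are not aware of a simpler one.
The passage to profiles further uses weighted gradient bounds from \cite{W20},
global solutions of regularized systems and a uniqueness theorem.
The purpose of this note is to reach the same conclusions without these ingredients.

\textbf{Main results.}
Classical solutions are understood to lie in $C^0(\ombar\times[0,T))\cap C^{2,1}(\ombar\times(0,T))$,
and $\|\cdot\|_s$ is the norm of $L^s(\Omega)$.
Writing $\rho$ for the density argument of $D$ and $S$, we assume that
\begin{align}\label{DS}
  K^{-1}\rho^{m-1}\le D\le K\rho^{m-1}\quad\text{and}\quad |S|\le K\rho^q
  \qquad\text{for all }\rho\ge1
\end{align}
and all values of the other arguments.
The central result needs no symmetry.

\begin{theorem}\label{th:scalar}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain containing $0$,
and let $m,q\in\R$, $K,L,M,\alpha,\beta>0$, $\theta>n$ and $p\ge1$ satisfy
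\begin{align}\label{alpha}
  \sigma\defs m-q+\frac pn-\frac p\theta>0
  \quad\text{and}\quad
  \alpha\ge\max\Big\{\frac np,\frac\beta\sigma\Big\}.
\end{align}
Let $T\in(0,\infty]$, let $D,S\in C^1(\ombar\times(0,T)\times[0,\infty))$ obey \eqref{DS},
and let $f(\cdot,t)\in C^1(\ombar;\R^n)$ for $t\in(0,T)$.
If $u\ge0$ is a classical solution of
\begin{align}\label{pdi}
  \begin{cases}
    u_t\le\nabla\cdot(D(x,t,u)\nabla u+S(x,t,u)f) & \text{in } \Omega\times(0,T),\\
    (D(x,t,u)\nabla u+S(x,t,u)f)\cdot\nu\le0 & \text{on } \partial\Omega\times(0,T),\\
    u(\cdot,0)\le L|x|^{-\alpha} & \text{in } \Omega
  \end{cases}
\end{align}
and
\begin{align}\label{integral}
  \intom u^p(\cdot,t)\le M
  \quad\text{and}\quad
  \big\||x|^\beta f(\cdot,t)\big\|_\theta\le K
  \qquad\text{for all } t\in(0,T),
\end{align}
then $u\le C|x|^{-\alpha}$ in $\Omega\times(0,T)$,
where $C$ depends only on $\Omega,m,q,K,L,M,\alpha,\beta,\theta$ and $p$.
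\end{theorem}

For radial solutions of \eqref{ks} this leads to
\begin{theorem}\label{th:ks}
Let $\Omega=B_R(0)\subset\R^n$, $n\ge2$, $K,L,M>0$ and
\begin{align}\label{range}
  -\frac1n<m-q\le\frac{n-2}n,\qquad
  \alpha>\frac{n(n-1)}{(m-q)n+1},\qquad
  \beta>n-1.
\end{align}
Let $D,S\in C^1([0,\infty)^2)$ obey \eqref{DS}, let $T\in(0,\infty]$,
and let $(u,v)$ be a nonnegative radial classical solution of \eqref{ks} with
\begin{align}\label{data}
  u_0\le L|x|^{-\alpha},\qquad \intom u_0\le M,\qquad \|v_0\|_{W^{1,\infty}(\Omega)}\le L.
\end{align}
Then
\begin{align}\label{bounds}
  u\le C|x|^{-\alpha}\quad\text{and}\quad|\nabla v|\le C|x|^{-\beta}
  \qquad\text{in }\Omega\times(0,T),
\end{align}
where $C$ depends only on $n,R,m,q,K,L,M,\alpha$ and $\beta$.
\end{theorem}

If the diffusion does not degenerate, the solution has a limit at any finite time $T$,
in particular at a blow-up time.
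\begin{theorem}\label{th:profile}
In the situation of Theorem~\ref{th:ks}, assume that $T<\infty$ and $\inf D>0$.
Then there are nonnegative radial $U,V\in C^2(\ombar\setminus\{0\})$ with
\begin{align*}
  u(\cdot,t)\to U\quad\text{and}\quad v(\cdot,t)\to V
  \qquad\text{in } C^2_{\mathrm{loc}}(\ombar\setminus\{0\})\text{ as } t\nearrow T.
\end{align*}
For all $\alpha,\beta$ as in \eqref{range}, the functions $|x|^\alpha U$ and $|x|^\beta|\nabla V|$ are bounded.
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1, 1.3 and 1.5 of \cite{F}, respectively.
Indeed, the hypotheses of \cite[Theorem~1.1]{F} read $0<\sigma\le\frac{\beta p}n$,
$\alpha>\frac\beta\sigma$ and $m>\frac{n-2p}n$, and the first two imply \eqref{alpha}.
We do not need the third.
That the corresponding condition $m>\frac{n-2}n$ can be dropped for \eqref{ks}
was conjectured in \cite[Remark~1.4]{F}
and shown for bounded time intervals in \cite[Theorem~A.1]{CF}.
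Here the constants are also independent of $T$.
\end{remark}

\textbf{Plan of the paper.}
In Section~\ref{sec:scalar} we pick a point where $|x|^\alpha u$ is maximal
and subtract from $u$ a function slightly more singular than $|x|^{-\alpha}$.
Wherever the difference is positive, $u$ is comparable to one number $k$, and $D$ to $k^{m-1}$.
We test the inequality only at a time when the $L^2$ norm of a truncation is maximal.
There the time derivative has a sign and can be discarded, after which $k^{m-1}$ cancels.
What remains is an elliptic estimate without weights or degeneracy.

Section~\ref{sec:ks} obtains the bounds for $\nabla v$ by integrating a heat kernel bound over spheres.
In Section~\ref{sec:profile}, linear regularity theory is applied to $(u,v)$ itself.
Appendix~\ref{sec:radial}, which the three theorems do not depend on, improves the exponent in \eqref{range}.

The division into three steps and the quantity $|x|^\alpha u$ are taken from \cite{F,W20}.
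The level set method is that of De Giorgi and Stampacchia \cite{DG,St};
see \cite{PV} for an earlier use in chemotaxis.
Working at the maximum of a weighted function is a familiar device from \cite{PQS,Sch},
and the mass function in Section~\ref{sec:profile} goes back to \cite{JL}.
The results we quote without proof are the Poincar\'e--Sobolev inequality,
the heat kernel bound \eqref{kernel} and the linear estimates (R1)--(R3) in Section~\ref{sec:profile}.

\section{Pointwise bounds for scalar parabolic inequalities}\label{sec:scalar}
In this section we assume the hypotheses of Theorem~\ref{th:scalar}.
The letter $C$ denotes varying constants which depend only on the quantities listed there.
We first recall a standard inequality.

\begin{lemma}\label{lm:poincare}
If $z$ is Lipschitz in $\ombar$ and $|\{z\ne0\}|\le\frac12|\Omega|$, then
$\|z\|_2\le C|\{z\ne0\}|^{\frac1n}\|\nabla z\|_2$.
\end{lemma}
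\begin{proof}
Let $n'\defs\frac n{n-1}$ and let $c$ be the mean value of $z^2$.
As $|z^2-c|=c$ on at least half of $\Omega$, we have $\|c\|_{n'}\le2\|z^2-c\|_{n'}$.
The Poincar\'e--Sobolev inequality thus gives $\|z^2\|_{n'}\le3\|z^2-c\|_{n'}\le C\|\nabla(z^2)\|_1$,
and by H\"older's inequality
\[
  \|z\|_2^2\le|\{z\ne0\}|^{\frac1n}\|z^2\|_{n'}\le C|\{z\ne0\}|^{\frac1n}\|z\|_2\|\nabla z\|_2.\qedhere
\]
\end{proof}

Fix $T'\in(0,T)$, let $|x|^\alpha u$ attain its maximum over $\ombar\times[0,T']$ at $(x_0,t_0)$, and set
\begin{align*}
  r\defs|x_0|,\qquad k\defs\tfrac14u(x_0,t_0).
\end{align*}
We have to show that $kr^\alpha\le C$. Since $r\le\operatorname{diam}\Omega$, we may assume
\begin{align}\label{large}
  kr^\alpha\ge L,\qquad k\ge1\qquad\text{and}\qquad Mk^{-p}\le\tfrac12|\Omega|.
\end{align}
In particular, $r>0$ and $t_0>0$. For $x\ne0$, $t\in[0,t_0]$ and $h\ge0$ we define
\begin{gather*}
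  \psi(x)\defs k+k\Big(\frac r{|x|}\Big)^{\alpha+1},\qquad w\defs u-\psi,\\
  A_h(t)\defs\{x\in\Omega\setminus\{0\}: w(x,t)>h\},\qquad
  \mu(h)\defs\sup_{0<t\le t_0}|A_h(t)|.
\end{gather*}

\begin{lemma}\label{lm:local}
We have $w(\cdot,0)\le0$, $\mu(k)>0$ and $\mu(0)\le Mk^{-p}$. For $t\in(0,t_0]$,
\begin{align}\label{comparable}
  |x|>\frac r4\quad\text{and}\quad k<u\le4^{\alpha+1}k\qquad\text{in } A_0(t),
\end{align}
and the field $F\defs\nabla\psi+\frac{S(x,t,u)}{D(x,t,u)}f$ satisfies
\begin{align}\label{F}
  \|F(\cdot,t)\|_{L^\theta(A_0(t))}\le Ck\Lambda,
  \qquad\text{where}\quad
  \Lambda\defs r^{-1}k^{-\frac p\theta}+r^{-\beta}k^{q-m}.
\end{align}
\end{lemma}
\begin{proof}
Write $s\defs r/|x|$, so that $\psi=k(1+s^{\alpha+1})$ and, by maximality, $u\le4ks^\alpha$.
By \eqref{large}, $u(\cdot,0)\le ks^\alpha\le\psi$.
Since $w(x_0,t_0)=2k$, continuity gives $\mu(k)>0$.

Where $w>0$, we have $u>k$ and $ks^{\alpha+1}<u\le4ks^\alpha$, hence $s<4$.
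This proves \eqref{comparable} and, by \eqref{integral}, $\mu(0)\le Mk^{-p}$.
Finally, \eqref{comparable}, \eqref{DS} and $k\ge1$ show that
\begin{align*}
  |F|\le Ckr^{-1}+Ck^{q-m+1}r^{-\beta}|x|^\beta|f|\qquad\text{in }A_0(t),
\end{align*}
so that \eqref{F} follows from $|A_0(t)|\le Mk^{-p}$ and \eqref{integral}.
\end{proof}

The differential inequality is used only in
\begin{lemma}\label{lm:levels}
With $\delta\defs\frac1n-\frac1\theta>0$, we have
\begin{align*}
  (h'-h)^2\mu(h')\le Ck^2\Lambda^2\mu(h)^{1+2\delta}\qquad\text{for }0\le h<h'.
\end{align*}
\end{lemma}
\begin{proof}
The function $z\defs(w-h)_+$ vanishes for $|x|\le\frac r4$ and is Lipschitz in $x$ for each $t\in(0,t_0]$.
Moreover, $E(t)\defs\intom z^2(\cdot,t)$ belongs to $C^0([0,t_0])\cap C^1((0,t_0])$
and satisfies $E(0)=0$ and $(h'-h)^2\mu(h')\le\max E$.
We may assume that this maximum is positive.
It is then attained at some $t_*\in(0,t_0]$, and $E'(t_*)\ge0$.

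We test \eqref{pdi} with $z$ at the time $t_*$.
The boundary term is nonpositive, and $\nabla u=\nabla z+\nabla\psi$ in $A\defs A_h(t_*)$. Thus
\begin{align*}
  0\le\frac12E'(t_*)=\intom zu_t\le-\int_A(D\nabla u+Sf)\cdot\nabla z=-\int_AD\,(\nabla z+F)\cdot\nabla z,
\end{align*}
whence $\int_AD|\nabla z|^2\le\int_AD|F|^2$ by the Cauchy--Schwarz inequality.
By \eqref{comparable} and \eqref{DS}, $C^{-1}k^{m-1}\le D\le Ck^{m-1}$ in $A$.
Cancelling $k^{m-1}$ and using H\"older's inequality and \eqref{F}, we obtain
\begin{align}\label{energy}
  \intom|\nabla z(\cdot,t_*)|^2\le C\int_A|F|^2\le Ck^2\Lambda^2\mu(h)^{1-\frac2\theta}.
\end{align}
As $|A|\le\mu(h)\le Mk^{-p}\le\frac12|\Omega|$,
Lemma~\ref{lm:poincare} yields $E(t_*)\le Ck^2\Lambda^2\mu(h)^{1-\frac2\theta+\frac2n}$.
\end{proof}

It remains to choose the levels well. This is a form of Stampacchia's lemma.
\begin{proof}[Proof of Theorem~\ref{th:scalar}]
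For integers $j\ge0$ let $h_j\defs(1-2^{-j})k$ and $\mu_j\defs\mu(h_j)\ge\mu(k)>0$.
The sequence $2^j\mu_j^\delta$ tends to infinity and so has a smallest term. For its index $j$,
\begin{align*}
  \mu_{j+1}\ge2^{-\frac1\delta}\mu_j
  \qquad\text{and}\qquad
  2^j\mu_j^\delta\le\mu_0^\delta\le Ck^{-p\delta}.
\end{align*}
Lemma~\ref{lm:levels} with $h=h_j$ and $h'=h_{j+1}$ states that
$4^{-j-1}\mu_{j+1}\le C\Lambda^2\mu_j^{1+2\delta}$. Therefore
\begin{align}\label{final}
  1\le C\Lambda\,2^j\mu_j^\delta\le C\Lambda k^{-p\delta}.
\end{align}
Since $\Lambda k^{-p\delta}=r^{-1}k^{-\frac pn}+r^{-\beta}k^{-\sigma}$,
one of these two summands is at least $\frac1{2C}$.
Hence $k\le Cr^{-\frac np}$ or $k\le Cr^{-\frac\beta\sigma}$,
and in both cases $kr^\alpha\le C$ by \eqref{alpha}.
No constant depends on $T'$, so the theorem follows.
\end{proof}

\section{Pointwise bounds for the Keller--Segel system}\label{sec:ks}
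From now on, $\Omega=B_R(0)$.
The kernel $\Gamma$ of the Neumann heat semigroup $(\ure^{t\Delta})_{t\ge0}$ on $\Omega$ obeys the Gaussian bound
\begin{align}\label{kernel}
  |\nabla_x\Gamma(x,y,t)|\le Ct^{-\frac{n+1}2}\ure^{-c|x-y|^2/t}
  \qquad\text{for } x,y\in\Omega,\ t>0,
\end{align}
with $C,c>0$ depending only on $\Omega$; see \cite[Theorem~1.2]{WY}, which covers all bounded convex domains.

\begin{lemma}\label{lm:heat}
Let $\alpha\ge n$. There is $C=C(n,R,\alpha)$ such that for all radial $g\in C^0(\ombar)$ and $t>0$,
the function $G\defs|\nabla\ure^{t\Delta}g|$ satisfies
\begin{align}
  \|G\|_1&\le Ct^{-\frac12}\|g\|_1,\label{G1}\\
  \big\||x|^{n-1}G\big\|_\infty&\le Ct^{-1}\|g\|_1,\label{G2}\\
  \big\||x|^\alpha G\big\|_\infty&\le Ct^{-\frac12}\big(\|g\|_1+\big\||x|^\alpha g\big\|_\infty\big).\label{G3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{kernel},
\begin{align}\label{G}
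  G(x)\le Ct^{-\frac{n+1}2}\intom\ure^{-c|x-y|^2/t}|g(y)|\dd y.
\end{align}
Integration over $\Omega$ gives \eqref{G1}.
As $G$ is radial, integration over a sphere $\{|x|=r\}$ gives \eqref{G2}, because
\begin{align*}
  \int_{|x|=r}\ure^{-c|x-y|^2/t}\dd S(x)
  \le2n\sqrt n\int_{\R^{n-1}}\ure^{-c|\xi|^2/t}\dd\xi=Ct^{\frac{n-1}2}.
\end{align*}
Here we have covered the sphere by the $2n$ caps $\{\pm x_i\ge r/\sqrt n\}$,
each of which is a graph over part of a coordinate hyperplane with area element at most $\sqrt n$.

For \eqref{G3}, split the integral in \eqref{G}.
Where $|y|\ge\frac{|x|}2$, use $|g(y)|\le2^\alpha|x|^{-\alpha}\||\cdot|^\alpha g\|_\infty$.
Elsewhere, use $t^{-\frac n2}\ure^{-c|x-y|^2/t}\le C|x-y|^{-n}\le C|x|^{-n}\le C|x|^{-\alpha}$.
\end{proof}

Interpolation now yields the following substitute for \cite[Lemma~3.4]{W20}.
\begin{lemma}\label{lm:v}
Let $(u,v)$ be a nonnegative radial classical solution of \eqref{ks}
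with $\intom u_0\le M$ and $\|v_0\|_{W^{1,\infty}(\Omega)}\le L$.
\begin{enumerate}
\item[(i)] If $1\le\theta<\infty$, then
  $\big\||x|^{n-1}\nabla v(\cdot,t)\big\|_\theta\le C(n,R,L,M,\theta)$ for all $t\in(0,T)$.
\item[(ii)] If $\alpha\ge n$, $\beta>n-1$ and $|x|^\alpha u\le N$ in $\Omega\times(0,T)$, then
  $|x|^\beta|\nabla v|\le C(n,R,L,M,N,\alpha,\beta)$ there.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating the first equation shows that $\|u(\cdot,t)\|_1\le M$. We use the representation
\begin{align}\label{duhamel}
  \nabla v(\cdot,t)=\ure^{-t}\nabla\ure^{t\Delta}v_0+\int_0^t\ure^{-s}\nabla\ure^{s\Delta}u(\cdot,t-s)\dd s.
\end{align}
As $\intom\Gamma\dd y=1$, we have
$|\nabla\ure^{t\Delta}v_0(x)|\le\intom|\nabla_x\Gamma(x,y,t)|\,|v_0(y)-v_0(x)|\dd y\le CL$ by \eqref{kernel}.
For $G_s\defs|\nabla\ure^{s\Delta}u(\cdot,t-s)|$, the estimates \eqref{G1} and \eqref{G2} give
\begin{align*}
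  \big\||x|^{n-1}G_s\big\|_\theta
  \le\big\||x|^{n-1}G_s\big\|_\infty^{1-\frac1\theta}\big(R^{n-1}\|G_s\|_1\big)^{\frac1\theta}
  \le Cs^{-1+\frac1{2\theta}}.
\end{align*}
In case (ii), choose $\eps\in(0,1)$ with $(1-\eps)(n-1)+\eps\alpha\le\beta$. By \eqref{G2} and \eqref{G3},
\begin{align*}
  |x|^\beta G_s\le C\big(|x|^{n-1}G_s\big)^{1-\eps}\big(|x|^\alpha G_s\big)^\eps\le Cs^{-1+\frac\eps2}.
\end{align*}
Both bounds are integrable against $\ure^{-s}\dd s$ over $(0,\infty)$, so \eqref{duhamel} proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ks}]
By \eqref{range}, $\alpha>\frac{n-1}{m-q+1/n}\ge n$.
We can thus fix $\theta>n$ so large that $\sigma\defs m-q+\frac1n-\frac1\theta>0$ and $\alpha\ge\frac{n-1}\sigma$.
By mass conservation and Lemma~\ref{lm:v}(i), and after enlarging $K$,
Theorem~\ref{th:scalar} applies with $p=1$, with $n-1$ in place of $\beta$, with $f=-\nabla v$
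and with the coefficients $D(\rho,v(x,t))$ and $S(\rho,v(x,t))$.
This gives the first bound in \eqref{bounds}, and Lemma~\ref{lm:v}(ii) then gives the second.
\end{proof}

\section{Convergence to a profile}\label{sec:profile}
We assume the hypotheses of Theorem~\ref{th:profile} and regard $u$ and $v$ as functions of $r=|x|$ and $t$.
Our aim is to show that they and their first two spatial derivatives are uniformly continuous on each of the sets
\begin{align*}
  Q_\eps\defs[\eps,R]\times[\eps,T),\qquad 0<\eps<\tfrac12\min\{R,T\}.
\end{align*}
Let $\Hol$ be the class of functions which are uniformly H\"older continuous, and hence bounded, on every $Q_\eps$,
with an exponent that may depend on $\eps$.

We use three classical local estimates for linear equations.
Let $\varphi$ be bounded in $Q_\eps$ and of class $C^{2,1}$ in its interior,
with $\varphi,\varphi_r\in C^0(Q_\eps)$.
Let $a,b,c$ be bounded and continuous in $Q_\eps$, with $\inf a>0$.
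\begin{enumerate}
\item[(R1)] If $\varphi_t=r^{1-n}(r^{n-1}(a\varphi_r+b))_r+c$, with $a\varphi_r+b=0$ at $r=R$,
  then $\varphi$ is H\"older continuous in $Q_{2\eps}$.
  (De Giorgi--Nash estimate \cite[Theorem~III.10.1]{LSU}, after even reflection of $\varphi$ at $r=R$.)
\item[(R2)] If $\varphi_t=a\varphi_{rr}+b\varphi_r+c$, with $\varphi(R,\cdot)\equiv0$ or $\varphi_r(R,\cdot)\equiv0$,
  and $a,b,c$ are H\"older continuous in $Q_\eps$,
  then so are $\varphi,\varphi_r,\varphi_{rr},\varphi_t$ in $Q_{2\eps}$.
  (Schauder theory \cite[\S IV.5 and Theorem~IV.10.1]{LSU}.)
\item[(R3)] If $\varphi_t=a\varphi_{rr}+b\varphi_r+c$, with $\varphi(R,\cdot)\equiv0$,
  and $a$ is H\"older continuous in $Q_\eps$, then so is $\varphi_r$ in $Q_{2\eps}$.
  (Local $W^{2,1}_s$ estimate \cite[\S\S IV.9--10]{LSU} with $s>3$, and embedding \cite[Lemma~II.3.3]{LSU}.)
\end{enumerate}
The resulting exponents and norms are controlled by $\eps,n,R,T$, $\sup|\varphi|$, $\inf a$
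and the assumed bounds on the coefficients.
In particular, they are uniform on the closed cylinders $Q_{2\eps}\cap\{t\le T'\}$ as $T'\nearrow T$,
so nothing needs to be known at $t=T$.

We shall also use the mass function $W(r,t)\defs\int_R^rs^{n-1}u(s,t)\dd s$.
It vanishes at $r=R$ and satisfies $W_r=r^{n-1}u$ as well as
\begin{align}\label{W}
  W_t=r^{n-1}(au_r-J)=a\Big(W_{rr}-\frac{n-1}rW_r\Big)-r^{n-1}J,
\end{align}
where from now on $a\defs D(u,v)$ and $J\defs S(u,v)v_r$.

\begin{lemma}\label{lm:holder}
The functions $u$, $u_r$, $W_t$, $v$, $v_r$, $v_{rr}$, $v_t$ and $v_{rt}$ belong to $\Hol$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:ks}, $u$ and $v_r$ are bounded on each $Q_\eps$.
Since $v\ge0$ and $\intom v\le\max\{\intom v_0,M\}$ by the second equation, so is $v$.
Hence so are $a$ and $J$, while $|W|\le CM$.

Now (R1), applied to both equations of \eqref{ks}, gives $u,v\in\Hol$,
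and (R2), applied to the second one, gives $v_r,v_{rr},v_t\in\Hol$.
Thus $a,J\in\Hol$, and (R2) for \eqref{W} yields $W_t,W_{rr}\in\Hol$ and so $u_r\in\Hol$.
Finally, $\varphi\defs v_r$ vanishes at $r=R$ and solves
\begin{align*}
  \varphi_t=\varphi_{rr}+\frac{n-1}r\varphi_r+\Big(u_r-v_r-\frac{n-1}{r^2}v_r\Big)
\end{align*}
in the sense of distributions.
The last bracket lies in $\Hol$, so the equation holds classically in the interior, and (R2) gives $v_{rt}\in\Hol$.
\end{proof}

If $D$ and $S$ had H\"older continuous derivatives, (R2) could now be applied to $u$.
As they are merely $C^1$, we take difference quotients instead.
\begin{lemma}\label{lm:ut}
We have $u_t\in\Hol$.
\end{lemma}
\begin{proof}
Fix $\eps$. For $0<h<\frac\eps2$ write $\partial^h\phi(r,t)\defs\frac1h(\phi(r,t)-\phi(r,t-h))$,
and let $\varphi\defs\partial^hW$ in $Q_\eps$. All bounds below are independent of $h$.
By Lemma~\ref{lm:holder}, $\varphi$ is bounded.
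It vanishes at $r=R$, satisfies $\varphi_r=r^{n-1}\partial^hu$ and, by \eqref{W},
\begin{align*}
  g\defs\varphi_t-a\varphi_{rr}
  =-\frac{n-1}ra\varphi_r+r^{n-1}\big(u_r(r,t-h)\,\partial^ha-\partial^hJ\big).
\end{align*}
Since $D$ and $S$ are locally Lipschitz, Lemma~\ref{lm:holder} shows that
\begin{align*}
  |g|\le C\big(|\partial^hu|+|\partial^hv|+|\partial^hv_r|\big)\le C(|\varphi_r|+1).
\end{align*}
Thus $g=b\varphi_r+c$ with the bounded coefficients
$b\defs\frac{g\varphi_r}{1+\varphi_r^2}$ and $c\defs\frac g{1+\varphi_r^2}$.
By (R3), $r^{n-1}\partial^hu$ is bounded in a H\"older space over $Q_{2\eps}$, and we let $h\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
The first equation of \eqref{ks} can be written as
\begin{align*}
  u_{rr}=\frac1a\Big(u_t-a_ru_r+J_r-\frac{n-1}r(au_r-J)\Big).
\end{align*}
As $D,S\in C^1$ and $\inf D>0$, the right-hand side is a continuous function of $r>0$ and of
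$u,u_r,u_t,v,v_r,v_{rr}$, all of which lie in $\Hol$.
Hence $u,u_r,u_{rr}$ and $v,v_r,v_{rr}$ are uniformly continuous on each $Q_\eps$,
and so converge uniformly on $[\eps,R]$ as $t\nearrow T$.
This is the asserted convergence, and the limits $U,V$ are nonnegative and radial.
Since $u_0$ is bounded, \eqref{data} holds for every $\alpha>0$ with a suitable $L$.
For any $\alpha,\beta$ as in \eqref{range}, we may therefore let $t\nearrow T$ in \eqref{bounds}.
\end{proof}

\appendix
\section{A smaller exponent for radial solutions}\label{sec:radial}
Away from the origin, a radial function obeys a one-dimensional version of Lemma~\ref{lm:poincare}.
Using it improves the threshold for $\alpha$ whenever $m-q<\frac{n-2}n$,
for instance from $n(n-1)$ to $2(n-1)$ if $m=q=1$ and $n\ge3$.

\begin{prop}
Theorems~\ref{th:ks} and~\ref{th:profile} remain true if \eqref{range} is replaced by
\begin{align*}
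  -1<m-q\le\frac{n-2}n,\qquad \alpha>\frac{2(n-1)}{m-q+1},\qquad \beta>n-1.
\end{align*}
\end{prop}
\begin{proof}
Again $\alpha>n$. Fix $\theta>n$ with $\sigma'\defs m-q+1-\frac1\theta>0$ and $\alpha\ge\frac{2(n-1)}{\sigma'}$.
By Lemma~\ref{lm:v}(i), we can follow Section~\ref{sec:scalar} with $p=1$, $f=-\nabla v$ and $n-1$ in place of $\beta$;
note that \eqref{alpha} was used there only after \eqref{final}.
The function $z$ in Lemma~\ref{lm:levels} is now radial and vanishes for $|x|\le\frac r4$, where $r=|x_0|$.
Integration along a ray gives $\|z^2\|_\infty\le Cr^{1-n}\|\nabla(z^2)\|_1$, and therefore
\begin{align*}
  \|z\|_2\le Cr^{1-n}|\{z\ne0\}|\,\|\nabla z\|_2.
\end{align*}
Combined with \eqref{energy}, this proves Lemma~\ref{lm:levels}
with $\delta=1-\frac1\theta$ and with $r^{1-n}\Lambda$ in place of $\Lambda$.
Accordingly, \eqref{final} becomes
\begin{align*}
  1\le Cr^{1-n}\Lambda k^{-1+\frac1\theta}=C\big(r^{-n}k^{-1}+r^{-2(n-1)}k^{-\sigma'}\big),
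\end{align*}
whence $kr^\alpha\le C$. Together with Lemma~\ref{lm:v}(ii), this gives \eqref{bounds}.
Section~\ref{sec:profile} uses \eqref{range} only through \eqref{bounds}.
\end{proof}

\end{document}
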